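\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\bbr}{\mathbb R}
\newcommand*\di{\mathop{}\!\mathrm{d}}
\newcommand{\fin}{f^{\mathrm{in}}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Relaxation of the noisy kinetic CS model]{On the relaxation of the noisy kinetic Cucker-Smale model in the whole space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
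We determine when a flock of finite mass relaxes under the Fokker-Planck-alignment (in short, FPA) equation in the whole space, with the Cucker-Smale weight $\kappa(1+|x|^2)^{-\beta/2}$ and no confinement. Earlier relaxation results for non-constant weights concern the torus or perturbations of an equilibrium of infinite mass. In the whole space the noise disperses the flock, so that friction and diffusion both degenerate. We handle this degeneracy with a time-varying effective region whose radius is controlled by a new Lyapunov functional. For $0\le\beta<1$, every weak solution with bounded initial datum of finite second moments converges in $L^1$ to the product of the Maxwellian and a unique self-similar density of width $t^{1/(2-\beta)}$. We also find the exact spreading constant and, in a time-averaged sense, the exact rate of velocity relaxation. For $\beta\ge1$, no solution relaxes. The results hold in every dimension, without smallness or non-vacuum assumptions.
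\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

When noise is added to the Cucker-Smale (CS) model \cite{CS}, velocities no longer concentrate at their average. They are expected to settle into a Maxwellian distribution around it. This is known for a flock on a torus, and near equilibrium for an infinite flock that fills the space. The CS model, however, was designed for a finite flock in open space, and there the question has remained open.

In this paper, we answer it for the CS communication weight
\begin{equation}\label{A-1}
\phi(x)=\kappa\jp{x}^{-\beta},\qquad \jp{x}:=(1+|x|^2)^{1/2},\qquad \kappa>0,\quad\beta\ge0.
\end{equation}
The particle model, in which the noise felt by an agent is proportional to the communication it receives, is
\[
\di x_i=v_i\di t,\qquad \di v_i=\frac1N\sum_{k=1}^N\phi(x_k-x_i)(v_k-v_i)\di t+\Big(\frac{2\sigma}{N}\sum_{k=1}^N\phi(x_k-x_i)\Big)^{1/2}\di B_i .
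\]
We refer to \cite{S2} for its mean-field limit. Rescaling $t$, $v$ and $\kappa$, we may take $\sigma=1$. The kinetic density $f=f(t,x,v)$ then solves the FPA equation of Duan, Fornasier and Toscani \cite{DFT}:
\begin{equation}\label{A-2}
\begin{cases}
\partial_tf+v\cdot\nabla_xf+\nabla_v\cdot(L[f]f)=a\,\Delta_vf,\qquad t>1,\quad (x,v)\in\bbr^{2d},\\[2pt]
a=\phi*\rho,\quad L[f]=\phi*j-av,\quad \rho=\int f\di v,\quad j=\int vf\di v,\\[2pt]
f|_{t=1}=\fin .
\end{cases}
\end{equation}
The equation is autonomous, and we start at $t=1$ only to shorten formulas. Throughout, we assume
\begin{equation}\label{A-3}
0\le\fin\in L^\infty,\quad \int(|x|^2+|v|^2)\fin\di z<\infty,\quad \int\fin\di z=1,\quad \int x\fin\di z=\int v\fin\di z=0 .
\end{equation}
The last three conditions are normalizations: the mass can be absorbed in $\kappa$, and \eqref{A-2} is Galilean invariant. We write $M(v)=(2\pi)^{-d/2}e^{-|v|^2/2}$.

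Relaxation for \eqref{A-2} was first proved in \cite{DFT} for small perturbations of the spatially uniform Maxwellian, and a similar result for local alignment is in \cite{Choi}. Shvydkoy treated large data on the torus in \cite{S1,S2,S3}. In \cite{S3} he observes that the existence theory extends to $\bbr^d$, but that large-data relaxation becomes problematic there, because a flock of finite mass cannot be uniformly thick. For particle systems with additive noise, the bound on velocity fluctuations in \cite{HLL} requires a weight bounded away from zero; see \cite{CDP} for other stochastic variants. This leaves two questions.
\begin{itemize}
\item (Q1): For which $\beta$ does a flock of finite mass in $\bbr^d$ relax to the Maxwellian?
\item (Q2): When it relaxes, how fast does it spread, and what shape does it take?
\end{itemize}
There is no equilibrium of finite mass to converge to, so we formulate (Q1) as follows.

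\begin{definition}\label{D1.1}
\emph{(Relaxation)} A solution $f$ relaxes to a probability density $m=m(v)$ with finite first moment if
\[
\lim_{t\to\infty}\int_{\bbr^{2d}}(1+|v|)\,|f(t,x,v)-\rho(t,x)m(v)|\di z=0 .
\]
\end{definition}

For (Q1), we show that every solution relaxes to $M$ if $\beta<1$, and that no solution relaxes to any $m$ if $\beta\ge1$. In particular, the heavy-tail condition $\beta\le1$, which gives flocking without noise \cite{HL,CFRT}, is not sufficient. For (Q2), we show that
\[
f(t,x,v)\approx t^{-d\theta}\rho_\infty\big(x/t^{\theta}\big)M(v)\quad\text{in }L^1,\qquad \theta:=\frac1{2-\beta},
\]
where $\rho_\infty$ depends only on $d$, $\beta$ and $\kappa$. Heuristically, a flock of size $\ell$ has friction $\ell^{-\beta}$, so its mean free path and diffusivity are of order $\ell^\beta$. This gives $\ell^2\sim\ell^\beta t$, and the mean free path is small compared with $\ell$ exactly when $\beta<1$.

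Our starting point is the \emph{time-varying effective region} of Ha and Wang \cite{HW}; see also \cite{HWX} and the later works \cite{HW2,HWWZ}. For the noiseless equation, they use moment bounds to trap most of the mass in a growing ball, on which $\phi$ has an explicit lower bound. Their moment bounds come from the decay of convex functions of the velocity. The noise in \eqref{A-2} destroys this monotonicity, and the free energy which replaces it is not bounded below. We therefore introduce the functional
\begin{equation}\label{A-4}
\begin{aligned}
G(t)&:=\int\Big(\log f+\frac{1-\theta}2|v|^2+\frac\theta2\Big|v-\frac xt\Big|^2\Big)f\di z+\frac\theta tW(t)+d\theta\log t,\\
W(t)&:=\frac{\kappa\theta}2\iint\jp{x-x_\star}^{2-\beta}\rho\rho_\star\di x\di x_\star,
\end{aligned}
\end{equation}
and define the radius of the effective region \emph{in terms of $G$ itself}. The resulting coercivity bounds $G$, and this in turn fixes the radius at the sharp order $t^\theta$.

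Several other ingredients are borrowed. Lyapunov functionals built on time-dependent rescalings appear in \cite{DR} for Vlasov-Poisson systems and in \cite{CCH} for isothermal fluids. The uniqueness of $\rho_\infty$ is a known property of granular media equations \cite{CMV}, which we reprove by the coupling used in \cite{CGM}. For strong convergence, we combine renormalization, as in the diffusion limit \cite{EM}, with a corrector of the type introduced in \cite{DMS}.

The paper proceeds as follows. Section \ref{sec:2} contains the basic properties of weak solutions, the closest earlier results and our main theorems. In Section \ref{sec:3}, we control the effective region. In Section \ref{sec:4}, we prove the main theorems. Section \ref{sec:5} lists some remaining problems.

\medskip
\noindent\textbf{Gallery of Notation:} We write $z=(x,v)$, and $B_R$ is the ball of radius $R$ centered at the origin. A star denotes evaluation at the starred point, as in $\rho_\star=\rho(t,x_\star)$. Integrals without a domain are over the whole space, and $\|\cdot\|_p$ is the $L^p$-norm. The constants in $\lesssim$ and $O(\cdot)$ may depend on $d,\beta,\kappa,\fin$ and on fixed test functions, but never on time. Quotients by $f$ or $\rho$ are set to zero where the denominator vanishes.

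\section{Preliminaries}\label{sec:2}
This section collects the facts about weak solutions that we need and states the main results.

\subsection{Preparatory materials}
\begin{definition}\label{D2.1}
\emph{(Weak solution)} A nonnegative $f\in C([1,\infty);L^1(\bbr^{2d}))$ is a weak solution if it satisfies \eqref{A-2} in the sense of distributions, $\nabla_vf\in L^2_{\rm loc}([1,\infty)\times\bbr^{2d})$, and
\[
\sup_{1\le t\le T}\Big(\|f(t)\|_\infty+\int(|x|^2+|v|^2)f\di z\Big)<\infty\qquad\text{for every }T>1 .
\]
\end{definition}
For such $f$, the coefficients $a>0$ and $\phi*j$ are continuous, smooth in $x$, and bounded on bounded time intervals. The next two lemmas are standard.

\begin{lemma}\label{L2.1}
For every datum satisfying \eqref{A-3}, a weak solution exists. Moreover, let $f$ be any weak solution, $S:=a\nabla_vf-L[f]f$, and let $H(r,v)$ be smooth on $[0,\infty)\times\bbr^d$. Then
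\begin{equation}\label{B-1}
(\partial_t+v\cdot\nabla_x)H(f,v)=\nabla_v\cdot\big(\partial_rH(f,v)S\big)-S\cdot\nabla_v\big[\partial_rH(f,v)\big].
\end{equation}
\end{lemma}
\begin{proof}
We have $(\partial_t+v\cdot\nabla_x)f=\nabla_v\cdot S$ with $S\in L^2_{\rm loc}$. Mollification in $z$ gives $(\partial_t+v\cdot\nabla_x)f_\delta=\nabla_v\cdot S_\delta+r_\delta$, where $r_\delta\to0$ in $L^2_{\rm loc}$ by the commutator lemma \cite[Lemma II.1]{DL}. We apply the chain rule to $f_\delta$. Since $f$ is bounded and $(f_\delta,\nabla_vf_\delta,S_\delta)\to(f,\nabla_vf,S)$ in $L^2_{\rm loc}$, we obtain \eqref{B-1}. A local energy estimate for $f_\delta-f_{\delta'}$ also shows that $f_\delta$ is Cauchy in $C([1,T];L^2_{\rm loc})$. Hence continuity in $L^1$ follows from weak continuity and the other requirements of Definition \ref{D2.1}.

For existence, add $h\Delta_zf$ to the right-hand side of \eqref{A-2}, and evaluate $\rho$ and $j$ at time $\max\{t-h,1\}$, where $0<h<1$. On consecutive intervals of length $h$ this is a linear, uniformly parabolic problem. Its solution $f^h$ is a probability density, and
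\[
\|f^h(t)\|_\infty\le e^{d\kappa t}\|\fin\|_\infty,\qquad \frac{\di}{\di t}\|f^h\|_2^2+2\int a^h|\nabla_vf^h|^2\di z\le d\kappa\|f^h\|_2^2 .
\]
Since $a^h\le\kappa$ and $|\phi*j^h|^2\le\kappa^2\sup_{s\le t}\int|v|^2f^h(s)\di z$, Gr\"onwall's lemma bounds the second moments on $[1,T]$ uniformly in $h$. By Chebyshev's inequality, $a^h\ge c_T\jp{x}^{-\beta}$, so $\nabla_vf^h$ is bounded in $L^2_{\rm loc}$. The equation gives equicontinuity in time with values in distributions. Thus a subsequence converges weakly-$*$ in $L^\infty$, uniformly on $[1,T]$. The coefficients converge locally uniformly by the moment bound, and the limit is a weak solution.
\end{proof}

We set
\[
u:=\frac j\rho,\qquad \Gamma:=\nabla_vf+(v-u)f,\qquad e:=\frac1\rho\int|v-u|^2f\di v,\qquad \iota:=\frac1\rho\int\frac{|\Gamma|^2}f\di v,
\]
and, for vector fields $\zeta$ and $\eta$,
\[
\cI:=\int a\iota\rho\di x,\qquad \cD[\zeta,\eta]:=\frac12\iint\phi(x-x_\star)(\zeta-\zeta_\star)\cdot(\eta-\eta_\star)\rho\rho_\star\di x\di x_\star,\qquad\cD[\zeta]:=\cD[\zeta,\zeta].
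\]

\begin{lemma}\label{L2.2}
Every weak solution has the following properties.
\begin{enumerate}
\item The normalizations in \eqref{A-3} are preserved, and
\[
\partial_t\rho+\nabla\cdot j=0,\qquad \partial_tj+\nabla\cdot\int v\otimes vf\di v=-\rho\int\phi(x-x_\star)(u-u_\star)\rho_\star\di x_\star .
\]
\item The functions differentiated below are locally absolutely continuous, and
\begin{gather*}
\frac{\di}{\di t}\int|x|^2\rho\di x=2\int x\cdot j\di x,\qquad \frac{\di}{\di t}\int x\cdot j\di x=\int|v|^2f\di z-\cD[x,u],\\
\frac{\di}{\di t}\int\Big(\log f+\frac{|v|^2}2\Big)f\di z=-\cI-\cD[u].
\end{gather*}
\item For a.e.\ $(t,x)$,
\begin{gather*}
\int\Gamma\di v=0,\qquad\int(v-u)\otimes\Gamma\di v=\int(v-u)\otimes(v-u)f\di v-\rho\,\mathrm{Id},\\
\rho(d-e)_+\le\rho\sqrt{d\iota},\qquad\int|f-\rho M(v-u)|\di v\le\rho\sqrt\iota .
\end{gather*}
\end{enumerate}
\end{lemma}
\begin{proof}
Since $|L[f]|\le C_T\jp v$ on $[1,T]$, a cut-off argument lets us test \eqref{A-2} with polynomials of degree at most two, and with $\chi(x)$ and $\chi(x)v$ for $\chi\in C_c^\infty$. This gives (1), the first line of (2), and
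\[
\frac{\di}{\di t}\int\frac{|v|^2}2f\di z=d\int a\rho\di x-\int a|v|^2f\di z+\int(\phi*j)\cdot j\di x .
\]
Next we use \eqref{B-1} with $H=(r+\delta)\log(r+\delta)-\delta\log\delta$, for which $|H(f)|\le C_{\delta,T}f$. After removing the cut-off in $z$, we find
\[
\frac{\di}{\di t}\int H(f)\di z=-\int\frac{a|\nabla_vf|^2}{f+\delta}\di z+d\int a\Big(f-\delta\log\big(1+\tfrac f\delta\big)\Big)\di z .
\]
We let $\delta\downarrow0$ in the integrated form, by monotone convergence. Note that $f\log f\in L^1$ by boundedness and the moment bound. It follows that $a|\nabla_vf|^2/f$ is integrable on bounded time intervals and
\[
\frac{\di}{\di t}\int f\log f\di z=-\int \frac{a|\nabla_vf|^2}f\di z+d\int a\rho\di x .
\]
In particular, we may integrate by parts in $v$ for a.e.\ $(t,x)$. This gives the first line of (3) and
\[
\int\frac{|\nabla_vf|^2}f\di v-2d\rho+\int|v|^2f\di v=\rho\iota+\rho|u|^2 .
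\]
Adding the energy and entropy balances completes (2). Taking a trace in (3) yields $|e-d|\le\sqrt{e\iota}$ where $\rho>0$, and this implies the bound on $(d-e)_+$. Finally, the relative entropy of $f/\rho$ with respect to $M(\cdot-u)$ is at most $\iota/2$ by the Gaussian logarithmic Sobolev inequality \cite{Gross}. It is at least half the squared $L^1$-distance by Pinsker's inequality.
\end{proof}

\subsection{Previous results}
We recall the two closest results for comparison. Neither is used in the proofs.

\begin{proposition}\emph{\cite[Theorem 1.1]{S3}}
Consider \eqref{A-2} for $x$ in a torus, with a smooth weight $\phi\ge0$ that is positive near the origin. If $\fin\in L^\infty_+$ has a finite velocity moment of order $q\ge d+4$, then there is a global weak solution, and it converges to the global Maxwellian exponentially fast in $L^1$.
\end{proposition}

\begin{proposition}\emph{\cite{HW}}
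Consider \eqref{A-2} on $\bbr^{2d}$ without the term $a\Delta_vf$, and let $\beta<1$. If $\fin$ satisfies \eqref{A-3} and has finite moments of sufficiently high order, then $\int|v|^2f\di z\to0$ and $\int|x|^2f\di z$ stays bounded.
\end{proposition}

\subsection{Description of main results}
For $0\le\beta<1$, we set
\[
\theta=\frac1{2-\beta}\in\Big[\frac12,1\Big),\qquad V(y):=\kappa\theta^2|y|^{2-\beta}.
\]
A \emph{profile} is a probability density $n$ on $\bbr^d$, with zero mean and a finite moment of order $2-\beta$, such that
\begin{equation}\label{B-2}
n=\frac{e^{-V*n}}{\int e^{-V*n}\di y}.
\end{equation}

\begin{theorem}\label{T2.1}
\emph{(Self-similar relaxation)} Let $d\ge1$, $\kappa>0$ and $0\le\beta<1$. Then there is exactly one profile $\rho_\infty$, and every weak solution with initial datum satisfying \eqref{A-3} has the following properties.
\begin{enumerate}
\item It relaxes to $M$, and
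\[
\lim_{t\to\infty}\int(1+|v|)\Big|f(t,x,v)-t^{-d\theta}\rho_\infty\big(x/t^\theta\big)M(v)\Big|\di z=0 .
\]
\item Its kinetic energy is bounded, and
\[
\lim_{t\to\infty}\frac1t\iint|x-x_\star|^{2-\beta}\rho\rho_\star\di x\di x_\star=\frac{2d(2-\beta)}\kappa .
\]
\item With $c_\infty:=\theta\sqrt{2/\pi}\int|y|\rho_\infty\di y>0$,
\begin{gather*}
\int_1^\infty\Big(t^{1-\theta}\big\|f-\rho M(v-\theta x/t)\big\|_1\Big)^2\frac{\di t}t<\infty,\\
\lim_{T\to\infty}\int_T^{2T}\Big(t^{1-\theta}\|f-\rho M\|_1-c_\infty\Big)^2\frac{\di t}t=0 .
\end{gather*}
\end{enumerate}
\end{theorem}
\begin{proof}
The proof occupies Sections \ref{sec:3} and \ref{sec:4.1}--\ref{sec:4.3}. It has four steps.
\begin{itemize}
\item Step A: an effective region of radius $\sim(tG)^\theta$ yields a bound on $G$ and finite total dissipation (Proposition \ref{P3.1}).
\item Step B: every weak limit of the rescaled density is a profile, and the profile is unique (Section \ref{sec:4.1}).
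\item Step C: a renormalized density is compact at many times and varies slowly, which gives strong convergence (Section \ref{sec:4.2}).
\item Step D: the virial identity and the dissipation bound give (2) and (3) (Section \ref{sec:4.3}).\qedhere
\end{itemize}
\end{proof}

\begin{theorem}\label{T2.2}
\emph{(Absence of relaxation)} Let $d\ge1$, $\kappa>0$ and $\beta\ge1$. Then no weak solution with initial datum satisfying \eqref{A-3} relaxes to any probability density $m$.
\end{theorem}
\begin{proof}
See Section \ref{sec:4.4}.
\end{proof}

\begin{remark}
We add three comments.
\begin{enumerate}
\item By uniqueness, $\rho_\infty$ is radial. For $\beta=0$, equation \eqref{A-2} reduces to the linear kinetic Fokker-Planck equation, and $\rho_\infty$ is the Gaussian with covariance $(2/\kappa)\mathrm{Id}$, as expected. For $\beta>0$ the spreading is superdiffusive, and the limit shape solves a nonlinear equation.
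\item Assertion (3) says that $\|f-\rho M\|_1$ behaves like $c_\infty t^{-(1-\beta)/(2-\beta)}$ in mean square over dyadic time intervals. The leading deviation comes from the expansion velocity $\theta x/t$.
\item We do not claim a rate in (1). Uniqueness of weak solutions is neither claimed nor needed.
\end{enumerate}
\end{remark}

\section{Growth of the effective region}\label{sec:3}
In this section, we show that the flock stays in a region of radius $O(t^\theta)$ and that its total dissipation is finite. Here and in Sections \ref{sec:4.1}--\ref{sec:4.3}, we assume $0\le\beta<1$ and fix a weak solution $f$. We often use $\beta\theta=2\theta-1$.

\subsection{Coercivity from an effective region}
The next lemma adapts the localization of \cite{HW}. We confine only one of the two interacting particles to the effective region. As a result, no remainder term appears and no higher moments are needed.

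\begin{lemma}\label{L3.1}
Suppose that $R\ge1$ and $\int|x|^{2-\beta}\rho\di x\le\frac12R^{2-\beta}$, and set $\omega(x):=(R+|x|)^{-\beta}$. Then, for every $w\in L^2(\rho)$ with $\int w\rho\di x=0$,
\[
a\ge\frac\kappa4\omega,\qquad\int\frac\rho\omega\di x\le2R^\beta,\qquad\int\omega|w|^2\rho\di x\le\frac{48}\kappa\cD[w].
\]
\end{lemma}
\begin{proof}
By Chebyshev's inequality, $B_R$ carries at least half of the mass. For $x_\star\in B_R$ and any $x$, we have $\jp{x-x_\star}\le2(R+|x|)$, so that $\phi(x-x_\star)\ge\frac\kappa2\omega(x)$. This proves the first bound. The second follows from $1/\omega\le R^\beta+|x|^\beta$ and H\"older's inequality, since $\beta<2-\beta$.

Let $\bar w$ be the $\rho$-average of $w$ over $B_R$. We restrict $x_\star$ to $B_R$ and use Jensen's inequality to get
\[
\cD[w]\ge\frac\kappa8X,\qquad X:=\int\omega|w-\bar w|^2\rho\di x .
\]
Since $w$ has zero mean, the Cauchy-Schwarz inequality gives $|\bar w|^2=|\int(w-\bar w)\rho\di x|^2\le2R^\beta X$. As $\omega\le R^{-\beta}$, we conclude that $\int\omega|w|^2\rho\di x\le2X+2R^{-\beta}|\bar w|^2\le6X$.
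\end{proof}

\subsection{Propagation of moments and entropy}
We introduce the self-similar variables
\[
\tau=\log t,\qquad y=\frac x{t^\theta},\qquad g(\tau,y,v)=t^{d\theta}f(t,x,v),\qquad n=\int g\di v,
\]
and set
\[
w:=u-\frac{\theta x}t,\qquad Q(t):=\int\Big|v-\frac xt\Big|^2f\di z .
\]
Note that $\int w\rho\di x=0$.

\begin{lemma}\label{L3.2}
The functional \eqref{A-4} satisfies
\begin{equation}\label{C-1}
G'\le-\cI-\cD[w]-\frac\theta t(Q-d).
\end{equation}
Moreover, there is a constant $C_0\ge0$ such that $\cG:=G+C_0\ge1$ and
\begin{equation}\label{C-2}
\int\Big(|v|^2+\frac{|x|^2}{t^2}\Big)f\di z+\frac Wt+\int|y|^{2-\beta}n\di y+\int g|\log g|\di y\di v\lesssim\cG .
\end{equation}
\end{lemma}
\begin{proof}
Since $\nabla(\kappa\theta\jp x^{2-\beta})=\phi(x)x$, the continuity equation gives
\begin{equation}\label{C-3}
W'=\cD[x,u].
\end{equation}
Also, by the definition of $W$,
\begin{equation}\label{C-4}
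W-\theta\cD[x]=\frac\theta2\iint\phi(x-x_\star)\rho\rho_\star\di x\di x_\star\in[0,\kappa].
\end{equation}
We expand $G$ as
\[
G=\int\Big(\log f+\frac{|v|^2}2\Big)f\di z-\frac\theta t\int x\cdot j\di x+\frac\theta{2t^2}\int|x|^2\rho\di x+\frac\theta tW+d\theta\log t .
\]
By Lemma \ref{L2.2} (2) and \eqref{C-3},
\begin{align*}
G'&=-\cI-\cD[u]+\frac{2\theta}t\cD[x,u]-\frac\theta{t^2}W-\frac\theta t(Q-d)\\
&=-\cI-\cD[w]-\frac\theta{t^2}\big(W-\theta\cD[x]\big)-\frac\theta t(Q-d).
\end{align*}
Together with \eqref{C-4}, this proves \eqref{C-1}.

For \eqref{C-2}, note that $\int f\log f\di z+d\theta\log t=\int g\log g\di y\di v$. The quadratic form in \eqref{A-4} is positive definite in $(v,x/t)$, because $0<\theta<1$. Since $n$ has zero mean, Jensen's inequality gives
\[
\frac Wt\ge\frac{\kappa\theta}2\iint|y-y_\star|^{2-\beta}nn_\star\di y\di y_\star\ge\frac{\kappa\theta}2\int|y|^{2-\beta}n\di y .
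\]
Finally, put $\psi=\delta(|v|^2+|y|^{2-\beta})$. The elementary bound $g(\log g)_-\le\psi g+e^{-\psi}$ shows that, for small $\delta>0$, the negative part of the entropy is absorbed by the moments up to an additive constant.
\end{proof}

\begin{proposition}\label{P3.1}
The functional $\cG$ is bounded on $[1,\infty)$, and
\[
\int_0^\infty\cK\di\tau<\infty,\qquad\text{where}\quad\cK:=t\,\cI+t\,\cD[w]+\int\Big|u-\frac xt\Big|^2\rho\di x+|Q-d| .
\]
\end{proposition}
\begin{proof}
\noindent$\bullet$ Step A.1 (Choice of the effective region): By \eqref{C-2}, there is $C_1\ge1$ such that Lemma \ref{L3.1} applies at each time with
\begin{equation}\label{C-5}
R(t):=\big(C_1t\,\cG(t)\big)^\theta .
\end{equation}
Since $\beta\theta<1$ and $\cG\ge1$, we obtain $\int\rho/a\di x\lesssim R(t)^\beta\lesssim t^{2\theta-1}\cG$.

\smallskip
\noindent$\bullet$ Step A.2 (The only term of bad sign): We write $Q-d=Q_+-Q_-$, where
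\[
Q_+:=\int\Big(\Big|u-\frac xt\Big|^2+(e-d)_+\Big)\rho\di x,\qquad Q_-:=\int(d-e)_+\rho\di x .
\]
By Lemma \ref{L2.2} (3) and Step A.1,
\[
\frac{2\theta}tQ_-\le\frac{2\theta\sqrt d}t\,\cI^{1/2}\Big(\int\frac\rho a\di x\Big)^{1/2}\le\frac12\cI+Ct^{2\theta-3}\cG .
\]
Hence \eqref{C-1} gives
\[
\cG'+\frac12\cI+\cD[w]+\frac\theta t(Q_++Q_-)\le Ct^{2\theta-3}\cG .
\]
The factor $t^{2\theta-3}$ is integrable because $\theta<1$. Gr\"onwall's lemma bounds $\cG$, and one more integration gives the claim on $\cK$.
\end{proof}

\subsection{Estimates in self-similar variables}
From now on, $u,\iota,e,\Gamma,S$ are expressed in the new variables. In particular, $\Gamma=\nabla_vg+(v-u)g$. We set
\[
\eps:=t^{\theta-1},\qquad\phi_\tau(y):=\kappa(t^{-2\theta}+|y|^2)^{-\beta/2},\qquad A:=\phi_\tau*n,\qquad u=\eps(\theta y+U),
\]
so that $w=\eps U$ and $A=t^{\beta\theta}a$. Let $\cD_\tau$ be the form $\cD$ with $(\phi,\rho)$ replaced by $(\phi_\tau,n)$. Since $t^{1-\beta\theta}=\eps^{-2}$, equation \eqref{A-2} becomes
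\begin{equation}\label{C-6}
\begin{gathered}
\partial_\tau g-\theta\nabla_y\cdot(yg)+\frac1\eps v\cdot\nabla_yg=\frac1{\eps^2}\nabla_v\cdot S,\\
S=A\Gamma+gF,\qquad F:=\int\phi_\tau(y-y_\star)(u-u_\star)n_\star\di y_\star .
\end{gathered}
\end{equation}
Moreover,
\begin{equation}\label{C-7}
\partial_\tau n+\nabla\cdot(nU)=0,\qquad t\,\cI=\eps^{-2}\int A\iota n\di y,\qquad t\,\cD[w]=\cD_\tau[U].
\end{equation}
We put $K:=1+\cK$. Then $\int_s^{s+1}K\di\tau\lesssim1$ for all $s\ge0$.

\begin{corollary}\label{C3.1}
The family $\{n(\tau)\}_{\tau\ge0}$ is relatively weakly compact in $L^1$ and has bounded moments of order $2-\beta$. For a.e.\ $\tau$,
\begin{align}
&\int|U|n\di y+\frac1\eps\int\sqrt\iota\,n\di y+\frac1\eps\|g-nM(v-\eps\theta y)\|_1\lesssim\cK^{1/2},\label{C-8}\\
&\int\jp y^{-\beta}(\iota+|u|^2)n\di y+\int A\iota n\di y+\cD_\tau[u]\lesssim\eps^2K,\label{C-9}\\
&\int(\sqrt\iota+|u|)n\di y+\|g-nM\|_1\lesssim\eps K^{1/2}.\label{C-10}
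\end{align}
\end{corollary}
\begin{proof}
The first assertion follows from \eqref{C-2} and the Dunford-Pettis theorem. Since $\cG$ is bounded, the radius \eqref{C-5} is $O(t^\theta)$. Thus Lemma \ref{L3.1} and \eqref{C-7} give
\[
A\gtrsim\jp y^{-\beta},\qquad\int\jp y^{-\beta}|U|^2n\di y\lesssim\cK,\qquad\int\jp y^{-\beta}\iota n\di y\lesssim\eps^2\cK .
\]
We also have $\int\jp y^{2-\beta}n\di y+\cD_\tau[y]\lesssim1$, and \eqref{C-9} follows. The integral bounds in \eqref{C-8} and \eqref{C-10} follow by the Cauchy-Schwarz inequality with weight $\jp y^\beta$. The $L^1$-bounds then follow from Lemma \ref{L2.2} (3) and $\|M(\cdot-p)-M(\cdot-p')\|_1\le|p-p'|$.
\end{proof}

\section{Emergence of self-similar relaxation}\label{sec:4}
In this section, we prove Theorems \ref{T2.1} and \ref{T2.2}.

\subsection{Identification of the profile}\label{sec:4.1}

\begin{lemma}\label{L4.1}
There is at most one profile. It is bounded and has moments of all orders.
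\end{lemma}
\begin{proof}
Let $n_1,n_2$ be profiles. Jensen's inequality gives $V*n_i\ge V$, so $n_i\le Ce^{-V}$. Since $|D^2V|\lesssim|y|^{-\beta}$ and $\beta<1\le d$, the field $\nabla V*n_i$ is Lipschitz. By \eqref{B-2}, $n_i$ is invariant for the diffusion
\[
\di Y_i=-(\nabla V*n_i)(Y_i)\di s+\sqrt2\di B .
\]
We drive both diffusions by the same Brownian motion and start them from a coupling of $n_1$ and $n_2$ that minimizes the quadratic cost. The marginals are preserved, so the $C^1$-function $\mathbb E|Y_1-Y_2|^2$ attains its minimum over $s\ge0$ at $s=0$.

Let $(Y_1^\star,Y_2^\star)$ be an independent copy of the initial pair, and put $Z_i=Y_i(0)-Y_i^\star$. Since $\nabla V$ is odd,
\[
0\le\frac{\di}{\di s}\Big|_{s=0}\mathbb E|Y_1-Y_2|^2=-\mathbb E\big[(Z_1-Z_2)\cdot(\nabla V(Z_1)-\nabla V(Z_2))\big].
\]
As $V$ is strictly convex, $Z_1=Z_2$ almost surely. Thus $Y_1(0)-Y_2(0)$ equals an independent copy of itself, and so it is constant. Both means vanish, and therefore $n_1=n_2$.
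\end{proof}

\begin{lemma}\label{L4.2}
A profile $\rho_\infty$ exists, and $n(\tau)\rightharpoonup\rho_\infty$ weakly in $L^1$ as $\tau\to\infty$.
\end{lemma}
\begin{proof}
By Corollary \ref{C3.1} and Lemma \ref{L4.1}, it suffices to show that any weak limit $\bar n$ of a sequence $n(s_k)$, $s_k\to\infty$, is a profile. Such a limit is a probability density with zero mean and a finite moment of order $2-\beta$.

\smallskip
\noindent$\bullet$ Step B.1 (The limit is stationary): For $\chi\in C_c^1$ and $0\le s\le1$, \eqref{C-7} and \eqref{C-8} give
\[
\Big|\int\chi\,\big(n(s_k+s)-n(s_k)\big)\di y\Big|\lesssim\int_{s_k}^{s_k+1}\cK^{1/2}\di\tau\to0 .
\]
Hence $n(s_k+s)\rightharpoonup\bar n$ for each $s\in[0,1]$.

\smallskip
\noindent$\bullet$ Step B.2 (Momentum balance): Let $\zeta\in C_c^\infty(\bbr^d;\bbr^d)$ and $P:=\int v\otimes vg\di v$. Testing \eqref{C-6} with $\eps\zeta(y)\cdot v$ gives
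\begin{equation}\label{D-1}
\eps\frac{\di}{\di\tau}\int\zeta\cdot u\,n\di y+\eps\theta\int(y\cdot\nabla\zeta)\cdot u\,n\di y-\int P:\nabla\zeta\di y=-\theta\cD_\tau[\zeta,y]-\cD_\tau[\zeta,U].
\end{equation}
We integrate over $[s_k,s_k+1]$ and consider each term.

The first two terms contribute $O(\eps(s_k))$, because the kinetic energy is bounded and $\eps'=(\theta-1)\eps$. By Lemma \ref{L2.2} (3),
\[
|P-n\,\mathrm{Id}|\le n|u|^2+n\sqrt{e\iota}.
\]
By \eqref{C-9} and $\int en\di y\lesssim1$, the integral of this quantity over the support of $\zeta$ is $O(\eps K)$. Next, $\phi_\tau(y-y_\star)|\zeta-\zeta_\star|^2$ is uniformly bounded, so $|\cD_\tau[\zeta,U]|\lesssim\cK^{1/2}$.

Finally, $r(r^{-\beta}-\jp r^{-\beta})$ is bounded for $r>0$. By scaling, this implies
\[
\sup_y|\theta\phi_\tau(y)y-\nabla V(y)|\lesssim\eps .
\]
The field $\nabla V=\kappa\theta|y|^{-\beta}y$ is continuous and grows like $|y|^{1-\beta}$. Hence Step B.1 and the moment bound allow us to pass to the limit in $\theta\cD_\tau[\zeta,y]$. We obtain
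\[
\int\bar n\,\nabla\cdot\zeta\di y=\int\zeta\cdot(\nabla V*\bar n)\,\bar n\di y .
\]
Since $V*\bar n\in C^1$, this means $\nabla(\bar ne^{V*\bar n})=0$, which is \eqref{B-2}.
\end{proof}

\subsection{Strong convergence}\label{sec:4.2}
We have no uniform upper bound on $g$ or $A$, so we renormalize. Set
\[
h:=\frac gM,\qquad\Phi(h):=\frac h{1+h},\qquad H:=M\Phi(h)\le\min\{g,M\}.
\]
Fix an odd field $\xi\in C_c^\infty(\bbr^d;\bbr^d)$ with $\int v\otimes\xi\,M\di v=\mathrm{Id}$, and define the bounded quantities
\[
N:=\int H\di v,\qquad J_0:=\int vH\di v,\qquad J:=\int\xi H\di v,\qquad\Pi:=\int v\otimes\xi\,H\di v .
\]
We also fix a ball $B$ and a function $\chi\in C_c^\infty(B)$ with $0\le\chi\le1$.

\begin{lemma}\label{L4.3}
In the sense of distributions,
\begin{equation}\label{D-2}
\eps\partial_\tau N+\nabla\cdot(J_0-\eps\theta yN)=\eps r_0,\qquad\eps\partial_\tau J+\nabla\cdot(\Pi-\eps\theta y\otimes J)=r_1 .
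\end{equation}
Moreover, for a.e.\ $\tau$,
\begin{gather}
\|r_0\|_{L^1(B)}+\|r_1\|_{L^1(B)}+\eps^{-1}\|J_0\|_1\lesssim K,\label{D-3}\\
\|N-\Phi(n)\|_2+\|J_0\|_2+\|\Pi-N\,\mathrm{Id}\|_2\lesssim\eps^{1/2}K.\label{D-4}
\end{gather}
\end{lemma}
\begin{proof}
In the new variables, \eqref{B-1} reads
\begin{gather*}
\partial_\tau H-\theta\nabla_y\cdot(yH)+\frac1\eps v\cdot\nabla_yH=\frac1{\eps^2}\nabla_v\cdot(\Phi'(h)S)+r,\\
r:=-\frac1{\eps^2}\Phi''(h)\nabla_vh\cdot S+d\theta M\big(h\Phi'(h)-\Phi(h)\big).
\end{gather*}
We will show that $r$ and $\Phi'(h)S$ are integrable on $B\times\bbr^d$, locally in time. Then \eqref{D-2} holds with
\[
r_0=\int r\di v,\qquad r_1=\eps\int\xi r\di v-\frac1\eps\int\Phi'(h)(S\cdot\nabla_v)\xi\di v .
\]

First, $|F|^2\le A\int\phi_\tau(y-y_\star)|u-u_\star|^2n_\star\di y_\star$. Hence \eqref{C-9} gives
\begin{equation}\label{D-5}
\int\frac{|S|^2}{Ag}\di y\di v\le2\int A\iota n\di y+4\cD_\tau[u]\lesssim\eps^2K .
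\end{equation}
Second, $\phi_\tau\le\kappa|y|^{-\beta}$ and $\beta<d$, so $\int_B\phi_\tau(y-y_\star)\di y\lesssim\jp{y_\star}^{-\beta}$. In particular, $\int_BA\di y\lesssim1$. We use $|u|^2\le2|u-u_\star|^2+2|u_\star|^2$, with $N\le n$ for the first term and $N\le1$ for the second, to get
\begin{equation}\label{D-6}
\int_BA|u|^2N\di y\le4\cD_\tau[u]+C\int\jp{y_\star}^{-\beta}|u_\star|^2n_\star\di y_\star\lesssim\eps^2K .
\end{equation}
Third, $M\nabla_vh=\Gamma+ug$ and $(h\Phi''(h))^2\le4/(1+h)$. Therefore
\[
g\,\Phi''(h)^2|\nabla_vh|^2\le8\Big(\frac{|\Gamma|^2}g+|u|^2H\Big),\qquad g\,\Phi'(h)^2\le M .
\]
The Cauchy-Schwarz inequality, \eqref{D-5}, \eqref{D-6} and \eqref{C-9} now give
\[
\int_B\int|r|\di v\di y\lesssim K,\qquad\int_B\int|\Phi'(h)S|\di v\di y\lesssim\eps K^{1/2}.
\]
This proves the bounds on $r_0$ and $r_1$. Integration by parts gives $J_0=\int\Phi'(h)(\Gamma+ug)\di v$. Thus $|J_0|\le n(\sqrt\iota+|u|)$, and \eqref{C-10} completes \eqref{D-3}.

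Finally, $|\Phi(h)-\Phi(n)|^2\le|h-n|$, so
\[
\int|\Phi(h)-\Phi(n)|^2M\di y\di v\le\|g-nM\|_1\lesssim\eps K^{1/2}.
\]
The quantities $N-\Phi(n)$, $J_0$ and $\Pi-\Phi(n)\mathrm{Id}$ are the moments of $(\Phi(h)-\Phi(n))M$ against $1$, $v$ and $v\otimes\xi$. Hence \eqref{D-4} follows from the Cauchy-Schwarz inequality in $L^2(M\di v)$.
\end{proof}

For $k\ge1$, let $T_k:=(k^2-\Delta)^{-1}$, and put
\[
Z:=\chi N,\qquad\cH_k(\tau):=\|Z-k^2T_kZ\|_2^2 .
\]

\begin{lemma}\label{L4.4}
For all $s\ge0$ and $k\ge1$, we have $\displaystyle\int_s^{s+1}\cH_k\di\tau\lesssim\frac1k+\eps(s)^{1/2}$, with a constant independent of $k$.
\end{lemma}
\begin{proof}
The Bessel kernel belongs to $W^{1,1}$. By scaling, $\nabla T_k$ has norm $O(1/k)$ on $L^2$ and on $L^\infty$. Also, $\nabla^2T_k$ is bounded on $L^2$ uniformly in $k$. The operator $-\Delta T_k=1-k^2T_k$ has a symbol with values in $[0,1]$, so
\[
\cH_k\le-\int Z\Delta T_kZ\di y .
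\]
Consider the corrector
\[
\mathcal C(\tau):=\int\chi J\cdot\nabla T_kZ\di y,\qquad|\mathcal C|\lesssim1 .
\]
To justify its differentiation, one first mollifies the kernel of $T_k$. All error bounds below are uniform in the mollification, which can be removed after integration in time.

The fields $\Xi:=\chi\nabla T_kZ$ and $\Upsilon:=\chi\nabla\cdot T_k(\chi J)$ are supported in $B$ and bounded in $H^1$, and their $L^\infty$-norms are $O(1/k)$. By \eqref{D-2}, $\eps\,\mathcal C'=\mathcal J_1+\mathcal J_2+\mathcal J_3$, where
\begin{align*}
\mathcal J_1&:=\int N\,\nabla\cdot\Xi\di y=\int Z\Delta T_kZ\di y+\int N\nabla\chi\cdot\nabla T_kZ\di y,\\
\mathcal J_2&:=\int(\Pi-N\,\mathrm{Id}-\eps\theta y\otimes J):\nabla\Xi\di y-\int(J_0-\eps\theta yN)\cdot\nabla\Upsilon\di y,\\
\mathcal J_3&:=\int r_1\cdot\Xi\di y-\eps\int r_0\Upsilon\di y .
\end{align*}
We have $\mathcal J_1\le-\cH_k+C/k$. By \eqref{D-4}, $|\mathcal J_2|\lesssim\eps^{1/2}K$, and by \eqref{D-3}, $|\mathcal J_3|\lesssim K/k$. Therefore
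\[
\cH_k\le-\eps\,\mathcal C'+C\Big(\frac1k+\eps^{1/2}\Big)K .
\]
Integration by parts gives $\int_s^{s+1}\eps\,\mathcal C'\di\tau=O(\eps(s))$, and the lemma follows.
\end{proof}

We now prove assertion (1) of Theorem \ref{T2.1}. Put
\[
\Lambda(\tau):=\int\chi N\di y,\qquad\Lambda_\infty:=\int\chi\Phi(\rho_\infty)\di y .
\]

\noindent$\bullet$ Step C.1 (Convergence at selected times): Let $s_i\to\infty$ and $0<\delta<1$. Choose integers $l_i\to\infty$ with $4^{l_i}\eps(s_i)^{1/2}\le1$. By Lemma \ref{L4.4},
\[
\int_{s_i}^{s_i+\delta}\Big(K+\sum_{l=1}^{l_i}2^l\cH_{4^l}\Big)\di\tau\lesssim1 .
\]
Hence there are times $\sigma_i\in[s_i,s_i+\delta]$ at which \eqref{D-4} holds and the integrand is at most $C/\delta$.

For fixed $k$, the sequence $T_kZ(\sigma_i)$ is relatively compact in $L^2$, since $Z$ is bounded and supported in $B$. Since $\limsup_i\cH_{4^l}(\sigma_i)\le C2^{-l}/\delta$ for every $l$, the sequence $Z(\sigma_i)$ is also relatively compact in $L^2$. By \eqref{D-4}, along a subsequence, $N(\sigma_i)$ and $\Phi(n(\sigma_i))$ converge a.e.\ on $\{\chi>0\}$ to the same limit.

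As $\Phi$ is strictly increasing, $n(\sigma_i)$ converges a.e.\ on this set. Its limit is finite by Fatou's lemma, and it equals $\rho_\infty$ by Lemma \ref{L4.2} and Vitali's theorem. Thus $\Lambda(\sigma_i)\to\Lambda_\infty$ along the subsequence.

\smallskip
\noindent$\bullet$ Step C.2 (Convergence at all times): By \eqref{D-2} and \eqref{D-3}, $|\Lambda'|\lesssim K$. Hence
\[
|\Lambda(s_i)-\Lambda(\sigma_i)|\lesssim\delta+\int_{s_i}^\infty\cK\di\tau .
\]
We apply Step C.1 to a sequence $s_i$ that realizes $\limsup_{\tau\to\infty}|\Lambda-\Lambda_\infty|$, and then let $\delta\to0$. This gives $\Lambda(\tau)\to\Lambda_\infty$.

\smallskip
\noindent$\bullet$ Step C.3 (Strict concavity): We multiply the identity
\[
\Phi(\rho_\infty)+\Phi'(\rho_\infty)(h-\rho_\infty)-\Phi(h)=\frac{(h-\rho_\infty)^2}{(1+h)(1+\rho_\infty)^2}
\]
by $\chi M$ and integrate. By Step C.2 and Lemma \ref{L4.2},
\[
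\int\frac{\chi(h-\rho_\infty)^2M}{(1+h)(1+\rho_\infty)^2}\di y\di v=\Lambda_\infty-\Lambda+\int\chi\Phi'(\rho_\infty)(n-\rho_\infty)\di y\to0 .
\]
Since $\rho_\infty$ is bounded and $\int\chi(1+h)M\di y\di v\lesssim1$, the Cauchy-Schwarz inequality gives $\int\chi|g-\rho_\infty M|\di y\di v\to0$. Both $g$ and $\rho_\infty M$ have mass one, so
\[
\limsup_{\tau\to\infty}\|g-\rho_\infty M\|_1\le2\int(1-\chi)\rho_\infty\di y .
\]
As $B$ and $\chi$ are arbitrary, $g\to\rho_\infty M$ in $L^1$. The bound on the kinetic energy lets us insert the weight $1+|v|$. Integration in $v$ gives $n\to\rho_\infty$ in $L^1$, and hence $f$ relaxes to $M$. This proves (1).

\subsection{Spreading law and relaxation rate}\label{sec:4.3}
\noindent$\bullet$ Step D.1 (Proof of (2)): The energy bound is contained in \eqref{C-2} and Proposition \ref{P3.1}. Put
\[
p:=\frac Wt,\qquad q:=\int\frac xt\cdot\Big(u-\frac xt\Big)\rho\di x .
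\]
Lemma \ref{L2.2} (2) and \eqref{C-3} give $\frac{\di}{\di t}(W+tq)=Q$, that is,
\[
\frac{\di}{\di\tau}(p+q)+(p+q)=Q .
\]
Since $Q-d\in L^1(\di\tau)$, we get $p+q\to d$. By \eqref{C-2}, $|q|\lesssim\cK^{1/2}$, so $\int_s^{s+1}p\di\tau\to d$. On the other hand, \eqref{C-3} and \eqref{C-4} yield
\[
\Big|\frac{\di p}{\di\tau}\Big|=\Big|\cD[x,w]-\frac{W-\theta\cD[x]}t\Big|\le\cD[x]^{1/2}\cD[w]^{1/2}+\frac\kappa t\lesssim\cK^{1/2}+\frac1t .
\]
Thus the oscillation of $p$ on $[s,s+1]$ tends to zero, and $W/t\to d$. Since $0\le\jp x^{2-\beta}-|x|^{2-\beta}\le1$, this proves (2).

\smallskip
\noindent$\bullet$ Step D.2 (Proof of (3)): The first claim follows from \eqref{C-8} and Proposition \ref{P3.1}. For the second, the distance $\mu(r):=\|M(\cdot-b)-M\|_1$, $|b|=r$, satisfies
\[
\mu(r)\le\sqrt{2/\pi}\,r,\qquad \lim_{r\to0}\mu(r)/r=\sqrt{2/\pi}.
\]
By Lemma \ref{L4.2} and the bound on the moments of order $2-\beta>1$,
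\[
\frac1\eps\|nM(v-\eps\theta y)-nM\|_1=\int\frac{\mu(\eps\theta|y|)}\eps\,n\di y\to c_\infty .
\]
Hence \eqref{C-8} gives $\big|\eps^{-1}\|f-\rho M\|_1-c_\infty\big|\le C\cK^{1/2}+o(1)$. This completes the proof of Theorem \ref{T2.1}.

\subsection{Critical and short-range case $\beta\ge1$}\label{sec:4.4}
We prove Theorem \ref{T2.2} by contradiction. Suppose that $f$ relaxes to $m$. Since the total momentum is zero, $m$ has zero mean, and therefore $\|j(t)\|_1\to0$. The continuity equation then gives $\int\jp x\rho\di x=o(t)$. Thus the effective region $B_t$ carries all but $o(1)$ of the mass.

Let $\zeta(y):=y/\jp y$. This field is bounded and $1$-Lipschitz, and
\[
\nabla\zeta(y)\ge\jp y^{-3}\mathrm{Id},\qquad|\nabla\zeta(y)y|\le1 .
\]
Put $\mathcal V(t):=\int\zeta(x/t)\cdot j\di x$, so that $|\mathcal V|\le\|j\|_1\to0$. By Lemma \ref{L2.2} (1) and a cut-off argument,
\[
t\,\mathcal V'=\int v\cdot\nabla\zeta\Big(\frac xt\Big)v\,f\di z-\int j\cdot\nabla\zeta\Big(\frac xt\Big)\frac xt\di x-t\,\cD\big[\zeta(\cdot/t),u\big].
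\]
Since $\beta\ge1$, we have $|x|\phi(x)\le\kappa$. Hence the last two terms are bounded by $(1+\kappa)\|j\|_1$ in absolute value. The first term is at least
\[
2^{-3/2}\int_{B_t\times\bbr^d}\min\{|v|^2,1\}f\di z\longrightarrow2^{-3/2}\int\min\{|v|^2,1\}m\di v>0 .
\]
Therefore $t\,\mathcal V'\ge c>0$ for a.e.\ large $t$, and $\mathcal V\to\infty$. This contradiction proves Theorem \ref{T2.2}.

\begin{remark}
This argument uses only the balance laws of mass and momentum and the boundedness of $|x|\phi(x)$. It therefore also rules out relaxation in $\bbr^d$ for the compactly supported weights that are allowed on the torus in \cite{S3}.
\end{remark}

\section{Conclusion}\label{sec:5}
We have shown that a flock of finite mass governed by the FPA equation in the whole space relaxes if and only if $\beta<1$. In that range it forgets its initial datum: the velocities become Maxwellian, and the density approaches a unique self-similar profile of width $t^{1/(2-\beta)}$. The main tool was an effective region whose radius is tied to a Lyapunov functional, which makes second moments sufficient.

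Three problems remain. The first is to find a rate of convergence to $\rho_\infty$ under stronger tail assumptions. The second is to describe the asymptotic state at $\beta=1$, where Theorem \ref{T2.2} shows that position and velocity do not decouple. The third is to treat noise of constant strength, for which the free energy used here is not available.

\begin{thebibliography}{99}
\bibitem{CCH} R. Carles, K. Carrapatoso and M. Hillairet, Rigidity results in generalized isothermal fluids, Ann. H. Lebesgue 1 (2018).
\bibitem{CFRT} J. A. Carrillo, M. Fornasier, J. Rosado and G. Toscani, Asymptotic flocking dynamics for the kinetic Cucker-Smale model, SIAM J. Math. Anal. 42 (2010).
\bibitem{CMV} J. A. Carrillo, R. J. McCann and C. Villani, Kinetic equilibration rates for granular media and related equations: entropy dissipation and mass transportation estimates, Rev. Mat. Iberoamericana 19 (2003).
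\bibitem{CDP} P. Cattiaux, F. Delebecque and L. P\'ed\`eches, Stochastic Cucker-Smale models: old and new, Ann. Appl. Probab. 28 (2018).
\bibitem{CGM} P. Cattiaux, A. Guillin and F. Malrieu, Probabilistic approach for granular media equations in the non-uniformly convex case, Probab. Theory Related Fields 140 (2008).
\bibitem{Choi} Y.-P. Choi, Global classical solutions of the Vlasov-Fokker-Planck equation with local alignment forces, Nonlinearity 29 (2016).
\bibitem{CS} F. Cucker and S. Smale, Emergent behavior in flocks, IEEE Trans. Automat. Control 52 (2007).
\bibitem{DL} R. J. DiPerna and P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, Invent. Math. 98 (1989).
\bibitem{DMS} J. Dolbeault, C. Mouhot and C. Schmeiser, Hypocoercivity for linear kinetic equations conserving mass, Trans. Amer. Math. Soc. 367 (2015).
\bibitem{DR} J. Dolbeault and G. Rein, Time-dependent rescalings and Lyapunov functionals for the Vlasov-Poisson and Euler-Poisson systems, and for related models of kinetic equations, fluid dynamics and quantum physics, Math. Models Methods Appl. Sci. 11 (2001).
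\bibitem{DFT} R. Duan, M. Fornasier and G. Toscani, A kinetic flocking model with diffusion, Comm. Math. Phys. 300 (2010).
\bibitem{EM} N. El Ghani and N. Masmoudi, Diffusion limit of the Vlasov-Poisson-Fokker-Planck system, Commun. Math. Sci. 8 (2010).
\bibitem{Gross} L. Gross, Logarithmic Sobolev inequalities, Amer. J. Math. 97 (1975).
\bibitem{HLL} S.-Y. Ha, K. Lee and D. Levy, Emergence of time-asymptotic flocking in a stochastic Cucker-Smale system, Commun. Math. Sci. 7 (2009).
\bibitem{HL} S.-Y. Ha and J.-G. Liu, A simple proof of the Cucker-Smale flocking dynamics and mean-field limit, Commun. Math. Sci. 7 (2009).
\bibitem{HW} S.-Y. Ha and X. Wang, On the weak flocking of the kinetic Cucker-Smale model in a fully non-compact support setting, arXiv preprint (2025).
\bibitem{HW2} S.-Y. Ha and X. Wang, Emergent behaviors of the kinetic Motsch-Tadmor model in a phase-spatially extended setting, arXiv:2609.17937.
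\bibitem{HWWZ} S.-Y. Ha, X. Wang, C. Wu and F. Zeng, Quantitative flocking of Cucker-Smale flocks under time-delay and noise, arXiv:2611.16613.
\bibitem{HWX} S.-Y. Ha, X. Wang and X. Xue, On the exponential weak flocking for the kinetic Cucker-Smale model with non-compact support, Math. Models Methods Appl. Sci. 35 (2025).
\bibitem{S1} R. Shvydkoy, Global hypocoercivity of kinetic Fokker-Planck-Alignment equations, arXiv:2107.10322.
\bibitem{S2} R. Shvydkoy, Environmental averaging, arXiv:2211.00117.
\bibitem{S3} R. Shvydkoy, Global well-posedness and relaxation for solutions of the Fokker-Planck-Alignment equations, arXiv:2412.20294.
\end{thebibliography}

\end{document}
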